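\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\Hr}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\mathsf{h}}
\newcommand{\Cs}{\mathsf{C}_{\mathrm{sum}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\CN}{\mathcal{CN}}
\begin{document}
\title{Rate-Splitting Multiple Access Achieves the Capacity Region of Massively Overloaded Cellular Internet of Things with Imperfect CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
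\maketitle

\begin{abstract}
A cellular Internet of Things (IoT) base station serves far more devices than it has antennas, using Channel State Information at the Transmitter (CSIT) whose error does not shrink with the Signal-to-Noise Ratio (SNR). For a fixed number of users, such CSIT leaves a single Degree-of-Freedom (DoF). We determine the capacity region of the overloaded $M$-antenna Multiple-Input Single-Output (MISO) Broadcast Channel (BC), to within a gap that vanishes as the number of devices grows. The model has several groups of $K$ devices with different path losses and error variances, and one group with statistical CSI only. Each informed group turns out to act as one $M$-antenna receiver. For one group with any fixed error variance $\sigma^2<1$ and SNR $P$, the sum capacity is $M\ln(1+(1-\sigma^2)P\ln K/M)+o(1)$. Estimation error therefore costs an SNR offset and creates no interference floor. The region is achieved by a new form of Rate-Splitting Multiple Access (RSMA), named User Rotation--RSMA (UR--RSMA). We then show that $K=P^{\kappa}$ devices restore all $M$ DoF for every $\kappa>0$, and that RSMA passes from one to $M$ DoF when $\ln K$ is of order $\ln P/\ln\ln P$. Even if each device only reports its strongest antenna, polynomially many devices achieve any DoF below $1+1/2+\dots+1/M$.
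\end{abstract}

\section{Introduction}
A cellular Internet of Things (IoT) Base Station (BS) has a few antennas and a very large population of simple devices. Its Channel State Information at the Transmitter (CSIT) is poor. When the error is caused by feedback delay or by a fixed feedback format, more transmit power does not reduce it. How much such an overloaded Multiple-Input Single-Output (MISO) Broadcast Channel (BC) can carry is a basic question for the design of multiple access.

With perfect CSIT the answer is known \cite{WSS}. For $M$ antennas, Signal-to-Noise Ratio (SNR) $P$ and $K\to\infty$ Rayleigh fading users, the sum capacity is $M\ln(P\ln K/M)+o(1)$, and Space Division Multiple Access (SDMA) with user selection attains it \cite{SH05,SH07}. Little feedback is needed for this \cite{YJG,BK}. Those schemes, however, let each user report a precise function of its true channel, so the BS knows that the selected users see little interference.

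A fixed estimation error removes this possibility. SDMA then saturates as $P$ grows \cite{Jindal}. With a fixed number of users, no scheme obtains more than one Degree-of-Freedom (DoF), as conjectured in \cite{LSW} and proved in \cite{DJ}. The closest earlier results for many users are the achievable rates of \cite{DSH,VDH}. They retain the order $M\ln\ln K$ at fixed SNR, but do not determine the capacity to within a vanishing gap. Treating the leakage as noise costs about $M\ln(1+\sigma^2P)$ at error variance $\sigma^2$, which at high SNR is the whole multiplexing gain.

Rate-Splitting Multiple Access (RSMA) lets the receivers decode part of the leakage \cite{JC,MCL}. It achieves the DoF region of the underloaded BC with partial CSIT \cite{PC}. Mao, Piovano and Clerckx \cite{MPC} extended this to an overloaded BC with $M$ informed users and any number of uninformed devices, which are served by Power Partitioning (PP). They left open the capacity region of overloaded networks with heterogeneous CSIT, and a strategy that achieves it.

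\textit{Contributions:} We answer this question in the limit of many devices, at finite SNR and with errors that do not vanish.
\begin{enumerate}
\item We introduce User Rotation (UR)--RSMA. Its layers are decoded by nested sets of users, and the members of each set take turns at being well aligned with the layer's beam. It uses only Gaussian codebooks and Successive Interference Cancellation (SIC).
\item We find the capacity region to within a vanishing gap (Theorem~\ref{th:cap}). The converse holds for all codes. UR--RSMA combined with PP attains the whole region.
\item We show that a fixed error does not prevent $M$ DoF, and that $K=P^{o(1)}$ devices suffice. Within the class of generalized RSMA schemes we find the order of $\ln K$ that is needed, and for $M=2$ the exact tradeoff (Theorem~\ref{th:dof}).
\item We show that polynomially many devices give more than one DoF under essentially any directional feedback, even one fixed bit (Theorem~\ref{th:fb}).
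\end{enumerate}

Several ingredients are borrowed. Superposition coding is due to Cover \cite{Cover}, and selection of users on orthogonal beams to Sharif and Hassibi \cite{SH05}. Messages indexed by subsets of users appear in \cite{MAT,Ghorbel,MCL,Li}. Coding across complementary channel states appears in \cite{Nazer,Tandon}. The converse of Theorem~\ref{th:cap} ends with Bergmans' entropy power argument \cite{Bergmans}.

\textit{Organization:} Section~\ref{sec:model} gives the model and Section~\ref{sec:rsma} the scheme. Sections~\ref{sec:cap} and~\ref{sec:dof} contain the capacity and DoF analyses, and Section~\ref{sec:con} concludes. The theorems are proved in the appendices.

\textit{Notations:} Rates are in nats. Vectors and matrices are bold, $\de(\cdot)$ is differential entropy, and $\ln^+x=\max(\ln x,0)$. Throughout, $\ell=\ln K$.

\section{System Model}\label{sec:model}
A BS with $M\ge2$ antennas serves single-antenna users over $T$ channel uses. User $k$ receives
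\begin{equation}
y_k(t)=\bh_k^{\Hr}(t)\bx(t)+n_k(t),\qquad n_k(t)\sim\CN(0,1),
\end{equation}
and codewords satisfy $\frac1T\sum_t\|\bx(t)\|^2\le P$. Channels, estimates and noises are independent across users and i.i.d.\ over time.

\subsection{Channel State Information at the Transmitter}
The users form the following groups.
\begin{itemize}
\item \textit{Informed users}: there are $C$ groups $\mathcal K_1,\dots,\mathcal K_C$ of $K$ users each. For $k\in\mathcal K_c$,
\begin{equation}\label{eq:csit}
\bh_k=\widehat\bh_k+\widetilde\bh_k,\qquad \widehat\bh_k\sim\CN(\mathbf 0,a_c\bI),\qquad \widetilde\bh_k\sim\CN(\mathbf 0,\sigma_c^2G_c\bI),
\end{equation}
with independent terms. Here $G_c>0$ is the path gain, $\sigma_c^2\in[0,1)$ is the normalized error variance, and $a_c=(1-\sigma_c^2)G_c$. We order the groups so that $a_1\le\dots\le a_C$.
\item \textit{$0$-users}: the group $\mathcal K_0$ has any size. Its channels are $\CN(\mathbf 0,G_0\bI)$, and the BS knows only this distribution.
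\end{itemize}
The BS knows the matrix $\widehat{\mathbf H}(t)$ of all estimates. Our schemes use only its current value, while the converse of Theorem~\ref{th:cap} allows the whole sequence. User $k$ knows $\bh_k(t)$ and $\widehat{\mathbf H}(t)$. The parameters $M,C,G_c,\sigma_c^2$ are fixed, and constants may depend on them.

\subsection{Messages, Rates and DoF}
Each user has an independent message, and rates are ergodic in the usual sense. Let $R_c$ be the total rate of group $c$. The capacity region $\mathcal C$ is the closure of the achievable tuples $(R_0,\dots,R_C)$. By symmetry and time sharing, each of its points is achievable with equal rates inside every group.

The \emph{single-group channel} has $C=1$, $G_1=1$, $\sigma_1^2=\sigma^2$ and no $0$-users. Its sum capacity is $\Cs$. By DoF we mean the limit of a sum rate divided by $\ln P$, where $K$ may grow with $P$.

\section{Rate-Splitting Multiple Access}\label{sec:rsma}
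\subsection{Generalized RSMA}
Generalized RSMA \cite{MCL,Li} has one Gaussian stream for each nonempty set $D$ of users. We allow its covariance $\bQ_D$ to depend on $\widehat{\mathbf H}(t)$ and on common randomness, subject to $\E\sum_D\mathrm{tr}\,\bQ_D\le P$. User $k$ jointly decodes the streams with $k\in D$, across all channel uses, and treats the others as noise. The stream rates are thus limited by
\begin{equation}\label{eq:grs}
\sum_{D\in\mathcal F}R_D\le\E\ln\Big(1+\frac{\sum_{D\in\mathcal F}\bh_k^{\Hr}\bQ_D\bh_k}{1+\bh_k^{\Hr}\bS_k\bh_k}\Big),\qquad \bS_k=\sum_{D\not\ni k}\bQ_D,
\end{equation}
for every $k$ and every family $\mathcal F$ of sets containing $k$. The class includes SDMA, Gaussian superposition coding with SIC, and the schemes of \cite{MPC}. It also includes the next scheme, since SIC rates satisfy \eqref{eq:grs}.

\subsection{User Rotation (UR)--RSMA}
The signal has layers $j=0,\dots,N$. Layer $j\ge1$ has a unit beam $\bv_j$ and covariance $\bQ_j=p_j\bv_j\bv_j^{\Hr}$. The beams may be drawn from common randomness. Layer $0$ is the PP layer, with $\bQ_0=(P-\sum_jp_j)\bI/M$.

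Fix a block size $B$ and integers $\nu_{j,c}\ge0$ with $B\sum_{j\ge1}\nu_{j,c}\le K$. In each channel use, draw disjoint blocks of $B$ users uniformly at random from each group $c\ge1$, with $\nu_{j,c}$ blocks for layer $j$. From each block of layer $j$, keep the user with the largest $|\bv_j^{\Hr}\widehat\bh_k|$. The users kept are the \emph{front users} $\mathcal V_j$ of that layer. For layer $0$ put $\mathcal V_0=\mathcal K_0$ and $\nu_{0,0}=|\mathcal K_0|$, and let $\nu_{0,c}=\nu_{j,0}=0$ for $c,j\ge1$. The decoding sets
\begin{equation}
\mathcal D_j=\mathcal V_j\cup\mathcal V_{j+1}\cup\dots\cup\mathcal V_N
\end{equation}
are nested, and every receiver can compute them.

For each $j$ and each possible value $D$ of $\mathcal D_j$, there is a separate message $W_{j,D}$ with its own Gaussian codeword. Layer $j$ sends the current symbol of the codeword indexed by $\mathcal D_j(t)$. All users in $D$ decode $W_{j,D}$. Put
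\begin{equation}
\gamma_{j,k}=\frac{\bh_k^{\Hr}\bQ_j\bh_k}{1+\sum_{i>j}\bh_k^{\Hr}\bQ_i\bh_k},
\end{equation}
and let $r_j(i,c)$ be the mean of $\ln(1+\gamma_{j,k})$ for a user of group $c$ in $\mathcal V_i$.

\begin{proposition}\label{pr:ur}
Simultaneously for all $j$, layer $j$ can deliver the rate
\begin{equation}\label{eq:ur}
\min_c\ \frac{\sum_{i\ge j}\nu_{i,c}\,r_j(i,c)}{\sum_{i\ge j}\nu_{i,c}}
\end{equation}
to any group represented in $\mathcal D_j$. The minimum is over these groups. The same holds for any other rule that picks a user in each block from its estimates and $\bv_j$, symmetrically in the users.
\end{proposition}
\begin{proof}
User $k$ decodes all $W_{j,D}$ with $k\in D$, in increasing order of $j$. Whenever $\mathcal D_j(t)=D$, it belongs to $\mathcal D_i(t)$ for all $i<j$, so it has already removed those layers. Under random coding it then sees a memoryless channel with known state. Hence it decodes $W_{j,D}$ at any rate below
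\[
\E\big[1\{\mathcal D_j=D\}\ln(1+\gamma_{j,k})\big].
\]
The construction is invariant under permutations inside each group. This quantity therefore has one value $\phi_c$ for all possible $D$ and all $k\in D\cap\mathcal K_c$. If there are $Z$ possible sets $D$, summing over $D$ and $k$ gives $Z\phi_c\sum_{i\ge j}\nu_{i,c}=\sum_{i\ge j}\nu_{i,c}r_j(i,c)$. The total rate $Z\min_c\phi_c$ is \eqref{eq:ur}. Each $W_{j,D}$ can be assigned to a member of $D$ in the chosen group. An arbitrarily small power back-off meets the codeword constraint, and the common randomness can be fixed as part of the code.
\end{proof}

A user waiting for a deep layer may be badly aligned with $\bv_j$, and could not decode layer $j$ from such channel uses alone. But the same set $D$ recurs with the roles permuted. If front users form most of $\mathcal D_j$, every member is a front user during most of the codeword. The layer then runs at nearly the rate of the best aligned users, and all members can still cancel it.

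\section{Capacity Analysis}\label{sec:cap}
\subsection{Achievable Rates}
We arrange the layers $j\ge1$ in \emph{rounds}. A round consists of $M$ consecutive layers with equal powers and orthonormal beams. It has \emph{levels} $(\rho',\rho'')$ if the total covariance of the layers not yet removed is $\rho'\bI$ before the round and $\rho''\bI$ after it. Define
\[
\Gamma_c=a_c\big(1-(\ln B)^{-1/5}\big)\ln B,\qquad \varepsilon_B=2e^{-\sqrt{\ln B}}.
\]

\begin{lemma}\label{le:layer}
Let $B$ be large. A front user of layer $j\ge1$ in group $c$ has $|\bv_j^{\Hr}\bh|^2\ge\Gamma_c$ with probability at least $1-\varepsilon_B$. Suppose the round of layer $j$ has levels with $1+\Gamma\rho'\le q(1+\Gamma\rho'')$, where $0<\Gamma\le\Gamma_c$. Then
\begin{equation}\label{eq:layer}
r_j(j,c)\ge(1-\varepsilon_B)\ln\frac{1+\Gamma\rho'}{1+\Gamma\rho''}-\frac{qMG_c}{\Gamma}.
\end{equation}
\end{lemma}
\begin{proof}
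Let $s=\ln B$. The variable $|\bv_j^{\Hr}\widehat\bh|^2/a_c$ is the maximum of $B$ unit exponentials. It is below $s-\sqrt s$ with probability at most $\exp(-e^{\sqrt s})$. Also $|\bv_j^{\Hr}\widetilde\bh|^2>G_c\sqrt s$ with probability at most $e^{-\sqrt s}$. Outside these events, $g=|\bv_j^{\Hr}\bh|^2\ge a_cs(1-O(s^{-1/4}))\ge\Gamma_c$.

Selection does not affect the components of $\bh$ orthogonal to $\bv_j$, so $w=\|\bh\|^2-g$ has mean $(M-1)G_c$. The interference at layer $j$ is $\rho''g+I$ with $0\le I\le\rho'w$. When $g\ge\Gamma$,
\[
\ln(1+\gamma_{j,k})=\ln\frac{1+\rho'g+I}{1+\rho''g+I}\ge\ln\frac{1+\rho'\Gamma}{1+\rho''\Gamma}-\frac{\rho'w}{1+\rho''\Gamma}.
\]
The last term is at most $qw/\Gamma$. Taking expectations gives \eqref{eq:layer}.
\end{proof}

The penalty in \eqref{eq:layer} does not depend on $P$. Each layer suffers leakage only from signals of comparable power, because the stronger ones have been cancelled.

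\subsection{Capacity Region of the Overloaded MISO BC}
Let $L_c=a_c\ln K$ and $\bh_0\sim\CN(\mathbf 0,G_0\bI)$. Let $\mathcal R^\star$ be the set of nonnegative tuples for which some $P\ge P_1\ge\dots\ge P_C\ge P_{C+1}=0$ satisfy
\begin{align}
R_0&\le\E\ln\frac{M+P\|\bh_0\|^2}{M+P_1\|\bh_0\|^2},\label{eq:R0}\\
R_c&\le M\ln\frac{M+L_cP_c}{M+L_cP_{c+1}},\qquad c=1,\dots,C.\label{eq:Rc}
\end{align}
If there are no $0$-users, we also impose $R_0=0$.

\begin{theo}\label{th:cap}
Let $K\to\infty$, and let $P\ge1$ be fixed or, more generally, satisfy $\ln P=o(\ln K/\ln\ln K)$. There is a sequence $\epsilon_K\to0$, independent of $|\mathcal K_0|$, such that
\[
\mathcal C\subseteq\mathcal R^\star+[0,\epsilon_K]^{C+1}\qquad\text{and}\qquad \mathcal R^\star\subseteq\mathcal C+[0,\epsilon_K]^{C+1}.
\]
The second inclusion is achieved by UR--RSMA. In particular, the single-group channel has
\begin{equation}\label{eq:sum}
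\Cs=M\ln\Big(1+\frac{(1-\sigma^2)P\ln K}{M}\Big)+o(1).
\end{equation}
\end{theo}
The proof is in Appendix I.

The bounds \eqref{eq:Rc} describe a degraded BC in which group $c$ is a single $M$-antenna receiver with channel matrix $\sqrt{L_c}\,\bI$. Compared with perfect CSIT, \eqref{eq:sum} loses only $M\ln\frac1{1-\sigma^2}$, whatever the SNR. The bound \eqref{eq:R0} shows that PP, proved DoF optimal in \cite{MPC}, is capacity achieving for the $0$-users in this limit.

\section{DoF Analysis}\label{sec:dof}
We now ask how many devices are needed at high SNR. We consider the single-group channel with fixed $\sigma^2\in(0,1)$.

\subsection{Number of Devices Needed for Full DoF}
Let $R_{\mathrm{RS}}$ be the supremum of the sum rates of generalized RSMA.

\begin{theo}\label{th:dof}
Let $K=\lceil\exp(\lambda\ln P/\ln\ln P)\rceil$ with $\lambda>0$ fixed. Then
\begin{equation}\label{eq:dof}
M-(M-1)e^{-\lambda/(M-1)}\le\liminf_{P\to\infty}\frac{R_{\mathrm{RS}}}{\ln P}\le\limsup_{P\to\infty}\frac{R_{\mathrm{RS}}}{\ln P}\le M-(M-1)e^{-\lambda}.
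\end{equation}
For $M=2$ the limit is $2-e^{-\lambda}$. Moreover, $\Cs/\ln P\to M$ whenever $K\le P^{O(1)}$ and $\ln K\ln\ln P/\ln P\to\infty$. This includes $K=\lceil P^\kappa\rceil$ for every $\kappa>0$.
\end{theo}
The proof is in Appendix II. The upper bound in \eqref{eq:dof} concerns generalized RSMA, not arbitrary codes. It comes from the following estimate, where a user is called \emph{active} in a channel use if it belongs to some $D$ with $\bQ_D\ne\mathbf 0$.

\begin{proposition}\label{pr:rs}
Let $K\ge3$ and $0<\delta\le1$. A generalized RSMA scheme with at most $K'$ active users per channel use has sum rate at most
\begin{equation}\label{eq:rs}
A+(1+\delta)(M-1)A\big(1-e^{-F/A}\big)+c_\delta(1+\ln K'+\ln\ln K),
\end{equation}
where $A=\ln(1+2P\ln K)$ and $F=\ln K'\,\ln(c_0\ln K)$. The constants $c_0\ge1$ and $c_\delta$ do not depend on $P,K,K'$.
\end{proposition}

For bounded $K'$, as when $M$ users are scheduled at a time, \eqref{eq:rs} is $\ln P+O(1+\ln\ln K)$. Such schemes need $K$ exponential in a power of $P$ to exceed one DoF. UR--RSMA reaches all $M$ DoF with $K=P^{o(1)}$.

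\subsection{Fixed-Rate Feedback}
In model \eqref{eq:csit}, selecting large estimates slowly improves their directional accuracy. The gain over one DoF does not rely on this. Replace \eqref{eq:csit} by i.i.d.\ pairs $(\bh_k,\widehat\bh_k)$ with an arbitrary law that does not depend on $P$ or $K$, where $\bh_k\ne\mathbf 0$ almost surely. For an orthonormal basis $\bv_1,\dots,\bv_M$ define
\[
f_m(\widehat\bh)=\E\Big[\frac{|\bv_m^{\Hr}\bh|^2}{\|\bh\|^2}\,\Big|\,\widehat\bh\Big],\qquad \mu=\sum_{m=1}^M\operatorname{ess\,sup}f_m .
\]

\begin{theo}\label{th:fb}
Let $d(\kappa)=\liminf_{P\to\infty}\Cs/\ln P$ with $K=\lceil P^\kappa\rceil$. Then $\lim_{\kappa\to\infty}d(\kappa)\ge\mu$. If $\mu>1$, then $d(\kappa)>1$ for every $\kappa>0$.
\end{theo}
The proof is in Appendix III.

Since $\sum_mf_m=1$, some basis has $\mu>1$ unless $\E[\bh\bh^{\Hr}/\|\bh\|^2\mid\widehat\bh]$ is almost surely constant. For example, let each Rayleigh fading user report only the index of its strongest antenna. The fractions $|h_m|^2/\|\bh\|^2$ are uniform on the simplex, and their maximum has mean $\frac1M\sum_{m=1}^M\frac1m$. Hence $\mu=1+\frac12+\dots+\frac1M$. With two antennas, one bit per user gives DoF approaching $3/2$. The conditional channel density is bounded here, so this is finite precision CSIT in the sense of \cite{DJ}.

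\begin{remark}
These are Shannon-theoretic limits. UR--RSMA needs very long codewords, because each decoding set must recur. Its receivers must know the schedule, and must occasionally cancel many layers. Convergence in $K$ is slow, as it already is with perfect CSIT.
\end{remark}

\section{Conclusion}\label{sec:con}
We determined the capacity region of the overloaded MISO BC with heterogeneous and non-vanishing CSIT errors, to within a gap that vanishes with the number of devices. Estimation error reduces the useful channel gain by the factor $1-\sigma^2$, and UR--RSMA removes the interference it causes. The collapse to one DoF under a fixed error thus does not survive massive connectivity. Three questions remain open: the capacity region for a fixed number of informed users, whether the upper bound in \eqref{eq:dof} holds for all codes, and whether Theorem~\ref{th:fb} is tight.

\section*{Appendix I\\Proof of Theorem~\ref{th:cap}}
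\textit{Achievability}: Fix $P_1,\dots,P_C$. Let
\[
J=\lceil\ln(1+L_CP)\rceil,\qquad N=MCJ,\qquad b=\lceil\ell\rceil,\qquad B=\lfloor K/b^N\rfloor .
\]
The assumption on $P$ gives $J=o(\ell/\ln\ell)$. Hence $\ln B=(1-o(1))\ell$ and $\Gamma_c=(1-o(1))L_c$, with $\Gamma_c\le L_c$.

Give $J$ rounds to each group, in the order $c=1,\dots,C$, using the standard basis as beams. The levels of group $c$ fall from $P_c/M$ to $P_{c+1}/M$ in such a way that $1+\Gamma_c\rho$ is a geometric progression. Its ratio is at most $e$, because $1+\Gamma_cP/M\le e^J$.

If layer $j$ belongs to group $c$, set $\nu_{j,c'}=b^{N-j}$ for $c'\ge c$, and $\nu_{j,c'}=0$ for $c'<c$. Each group supplies fewer than $b^N$ blocks, so the choice is feasible. The set $\mathcal D_j$ contains only groups $c'\ge c$, and for each of them
\[
\nu_{j,c'}\Big/\sum_{i\ge j}\nu_{i,c'}\ge1-1/b .
\]
Keep only the term $i=j$ in the numerator of \eqref{eq:ur}. Apply Lemma~\ref{le:layer} with $\Gamma=\Gamma_c\le\Gamma_{c'}$ and $q=e$. The logarithms telescope over the rounds, so group $c$ obtains at least
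\[
\Big(1-\frac1b\Big)(1-\varepsilon_B)\,M\ln\frac{M+\Gamma_cP_c}{M+\Gamma_cP_{c+1}}-O\Big(\frac J\ell\Big).
\]
The logarithm is at most $J$. The shortfall from \eqref{eq:Rc} is therefore $O(J/\ell+J\varepsilon_B)+M\ln(L_c/\Gamma_c)=o(1)$.

At layer $0$, a user with $\|\bh\|^2=g$ has $\ln(1+\gamma_{0,k})=\varphi(g)$, where $\varphi(g)=\ln\frac{M+Pg}{M+P_1g}$. This function is nondecreasing and satisfies $\varphi(g)\le\varphi(g')+\ln^+(g/g')$. The $0$-users have mean $\E\varphi(\|\bh_0\|^2)$, which is the bound \eqref{eq:R0}. By Lemma~\ref{le:layer}, every other member of $\mathcal D_0$ has mean at least
\[
(1-\varepsilon_B)\varphi(\Gamma_1)\ge\E\varphi(\|\bh_0\|^2)-\E\ln^+\big(\|\bh_0\|^2/\Gamma_1\big)-J\varepsilon_B .
\]
The last two terms vanish, so layer $0$ attains \eqref{eq:R0} up to $o(1)$. All errors are uniform in $P_1,\dots,P_C$ and $|\mathcal K_0|$.

\textit{Converse}: Here we need only $\ln P\le\ell^2$. We use the conditional Entropy Power Inequality (EPI) \cite{EGK}: if $\mathbf a\in\mathbb C^m$, and $\mathbf n\sim\CN(\mathbf 0,s\bI)$ is independent of $(\mathbf a,U)$, then
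\[
e^{\de(\mathbf a+\mathbf n|U)/m}\ge e^{\de(\mathbf a|U)/m}+\pi es .
\]
Let $W_c$ collect the messages of group $c$, and let $W_{<c}=(W_0,\dots,W_{c-1})$. A superscript $t$ denotes a sequence up to time $t$.

\emph{Step 1: enhancement.} The error probability of a user depends only on the joint law of the messages and its own observations. We may therefore couple the errors as $\widetilde\bh_k(t)=\sigma_c\sqrt{G_c}\,\boldsymbol\zeta(t)$, with one common $\boldsymbol\zeta(t)\sim\CN(\mathbf 0,\bI)$. We may also merge the $0$-users into one receiver with channel $\bh_0$ and output $y_0$. Let $\Omega$ be the sequence of all $(\widehat{\mathbf H}(t),\boldsymbol\zeta(t))$.

Put $\bar L_c=(1+\ell^{-1/5})L_c$. Call a channel use \emph{good} if $\|\bh_k\|^2\le\bar L_c$ for all $c\ge1$ and $k\in\mathcal K_c$. For large $K$, this holds when $\|\boldsymbol\zeta\|^2\le\sqrt\ell$ and all $\|\widehat\bh_k\|^2\le a_c(\ell+\sqrt\ell)$. A sum of $M$ unit exponentials exceeds $x\ge1$ with probability at most $Mx^{M-1}e^{-x}$. By the union bound, a use is bad with probability $p\le e^{-\sqrt\ell/2}$ for large $K$. The same tail bound shows that $\Lambda=\max_{k\notin\mathcal K_0}\|\bh_k\|^2$ has mean $O(\ell)$.

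In bad uses, define a genie signal $\bz_*=\sqrt\Lambda\,\bx+\mathbf n_*$ with fresh unit noise. In good uses let $\bz_*=\mathbf 0$. Put $V=(\Omega,\bz_*^T)$. The Gaussian entropy bound, the inequality $1+xy\le(1+x)(1+y)$, and Jensen's inequality give
\begin{equation}\label{eq:genie}
\tfrac1TI(\bx^T;\bz_*^T|\Omega)\le\beta:=Mp\big[\ln(1+\E\Lambda/p)+\ln(1+P/p)\big]=o(1).
\end{equation}
In all uses, define $\bz_c=\sqrt{\bar L_c}\,\bx+\mathbf n_c$, where $\mathbf n_c\sim\CN(\mathbf 0,\bI)$ is independent of $\bx^T$, $V$ and the messages. From $(\bz_c^T,V)$ one can simulate the output of any user in $\mathcal K_c$ by projecting and adding noise. Fano's inequality and \eqref{eq:genie} then give
\begin{equation}\label{eq:fano}
TR_c\le T\beta+\de(\bz_c^T|W_{<c},V)-\de(\bz_c^T|W_{<c+1},V)+o(T).
\end{equation}

\emph{Step 2: informed groups.} Define $P_c\in[0,P]$ by
\[
\de(\bz_c^T|W_{<c},V)=MT\ln\pi e(1+\bar L_cP_c/M),
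\]
and let $P_{C+1}=0$. For $c<C$, the signal $\bz_c$ is distributed as $\sqrt{\bar L_c/\bar L_{c+1}}\,\bz_{c+1}$ plus independent noise. The EPI gives
\[
\de(\bz_c^T|W_{<c+1},V)\ge MT\ln\pi e(1+\bar L_cP_{c+1}/M).
\]
For $c=C$ this is just the noise entropy bound. Conditioning reduces entropy, so $P_{c+1}\le P_c$. Substituting in \eqref{eq:fano} proves \eqref{eq:Rc}, up to $\beta+M\ln(1+\ell^{-1/5})$ and a term that vanishes with $T$.

\emph{Step 3: $0$-users.} Write $\bh_0=\|\bh_0\|\bu$. The direction $\bu$ is uniform and independent of the norm, and $\bh_0^T$ is independent of $\bx^T$, $\bz_1^T$ and $U=(W_0,V)$. Fano's inequality, the Gaussian entropy bound, and Jensen's inequality over $\bu$ and $t$ give
\begin{equation}\label{eq:zero}
TR_0\le T\,\E\ln\pi e\big(1+P\|\bh_0\|^2/M\big)-\de(y_0^T|U,\bh_0^T)+o(T).
\end{equation}
Let $\xi=\min(1,\|\bh_0\|^2/\bar L_1)$ and $\bar y=\sqrt\xi\,\bu^{\Hr}\bz_1+n'$, where $n'\sim\CN(0,1-\xi)$. This is a unit-noise channel with gain $\xi\bar L_1\le\|\bh_0\|^2$, so it is stochastically degraded from $y_0$. Hence
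\[
\de(y_0^T|U,\bh_0^T)\ge\de(\bar y^T|U,\bh_0^T)\ge\sum_t\de\big(\bar y(t)\,|\,U_t,\bh_0(t)\big),\qquad U_t=(U,\bz_1^{t-1}).
\]
For fixed $(\xi,\bu)$, the EPI bounds the $t$-th term below by
\[
\ln\big(\xi e^{\de(\bu^{\Hr}\bz_1(t)|U_t)}+\pi e(1-\xi)\big).
\]
This is convex and increasing in the entropy that appears in the exponent. By subadditivity in a uniformly random orthonormal basis, that entropy has mean at least $\de(\bz_1(t)|U_t)/M$ over $\bu$. Its further average over $t$ is thus at least $\ln\pi e(1+\bar L_1P_1/M)$. Jensen's inequality yields
\[
\de(y_0^T|U,\bh_0^T)\ge T\,\E\ln\pi e(1+\xi\bar L_1P_1/M).
\]
With \eqref{eq:zero}, this proves \eqref{eq:R0} up to $\E\ln^+(\|\bh_0\|^2/\bar L_1)=o(1)$. Letting $T\to\infty$ completes the proof.\hfill$\square$

\section*{Appendix II\\Proof of Theorem~\ref{th:dof} and Proposition~\ref{pr:rs}}
\textit{Achievability}: We drop the group index. Fix $\epsilon\in(0,1)$ and a real $b>1$ with $(M-1)\ln b<(1-\epsilon)\lambda$. Take $B=\lceil K^\epsilon\rceil$ and $q=\Gamma=\Gamma_1$, so that $\ln q\sim\ln\ln P$. Use $J$ rounds with levels $(\rho_{i-1},\rho_i)$ defined by $1+q\rho_i=q^{J-i}$. Choose $J$ as large as $M\rho_0\le P$ permits, so that $J\sim\ln P/\ln\ln P\sim\ell/\lambda$. The bases of the rounds are independent and uniformly distributed.

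Choose the sizes $D_j=|\mathcal D_j|$ backwards from $D_N=1$. If $j<N$ is the last layer of a round, let $D_j=D_{j+1}$. Otherwise let $D_j=\lceil bD_{j+1}\rceil$. Then $D_1\le b^{(M-1)J+1}/(b-1)$, so $BD_1\le K$ for large $P$.

In the first $M-1$ layers of a round, front users form a fraction at least $1-1/b$ of $\mathcal D_j$. By Proposition~\ref{pr:ur} and Lemma~\ref{le:layer}, each such layer has rate at least $(1-1/b-o(1))\ln q$.

Now let $j$ be the last layer of a round $i<J$. We have $\rho_i\ge1/2$ and $\rho_{i-1}-\rho_i\ge(q-1)\rho_i$, so
\[
\gamma_{j,k}\ge(q-1)\,\frac{|\bv_j^{\Hr}\bh_k|^2}{\|\bh_k\|^2}\cdot\frac1{1+2/\|\bh_k\|^2}.
\]
Every member of $\mathcal D_j$ was selected for a later round, so $\bv_j$ is independent of its channel. Also, $\|\bh_k\|^2$ is at least its energy orthogonal to its own beam, which is a sum of $M-1$ unit exponentials. The logarithms of the last two factors therefore have bounded means, and the layer has rate at least $\ln q-O(1)$.

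The sum rate is at least $(M-(M-1)/b-o(1))J\ln q$, and $J\ln q\sim\ln P$. Letting $\epsilon\to0$ and $b\to e^{\lambda/(M-1)}$ proves the lower bound in \eqref{eq:dof}.

For the last claim of the theorem, users may be left unserved, so this lower bound applies with every $\lambda$. The converse of Appendix I, valid for $\ln P\le\ell^2$, gives $\Cs\le(M+o(1))\ln P$.

\textit{Converse}: For $K'=K$ and $K$ as in the theorem, $A\sim\ln P$, $F\sim\lambda\ln P$ and $\ln K=o(\ln P)$. So \eqref{eq:rs} with $\delta\to0$ gives the upper bound in \eqref{eq:dof}. It remains to prove Proposition~\ref{pr:rs}.

\emph{Step 1: a random order.} Put the users in a uniformly random order, independent of everything else, and label them $1,2,\dots$ accordingly. Let
\[
\bT_j=\sum_{D:\,D\cap\{1,\dots,j\}=\emptyset}\bQ_D,\qquad \bD_j=\bT_{j-1}-\bT_j .
\]
Then $\bT_j\preceq\bS_j$. Apply \eqref{eq:grs} to user $j$ with the sets whose first member is $j$, and sum over $j$. Next, replace the unit noise power by $\|\bh_j\|^2/(2\ell)$. This lowers the $j$-th term by at most $\ln^+(\|\bh_j\|^2/(2\ell))$, and these corrections have total mean $O(1)$ by the tail bound in Appendix I. With $\bu_j=\bh_j/\|\bh_j\|$, the sum rate is at most $\E X+O(1)$, where
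\[
X=\sum_j\ln\Big(1+\frac{\bu_j^{\Hr}\bD_j\bu_j}{\eta_j}\Big),\qquad \eta_j=\bu_j^{\Hr}\Big(\bS_j+\frac{\bI}{2\ell}\Big)\bu_j .
\]
An inactive user has $\bD_j=\mathbf 0$, so from now on we keep only the active users. If there are none, $X=0$. Let $\tau_j\ge\eta_j$ be the largest eigenvalue of $\bS_j+\bI/(2\ell)$. Define
\[
\theta_0=\mathrm{tr}\,\bT_0+\frac1{2\ell},\qquad \theta_j=\min(\theta_{j-1},\eta_j),\qquad A'=\ln(2\ell\theta_0).
\]
Call $j$ a \emph{record} if $\theta_j<\theta_{j-1}$. The mean number of records is at most $1+\ln K'$.

\emph{Step 2: a potential.} Let $\Phi(\bT,\theta)=\ln\det(\bI+\bT/(\delta\theta))$. For $\mathbf A\succ0$, $\bD\succeq0$ and a unit vector $\bu$,
\[
\ln\det(\mathbf A+\bD)-\ln\det\mathbf A\ge\ln\big(1+\bu^{\Hr}\bD\bu/\bu^{\Hr}\mathbf A\bu\big),
\]
as one sees from the largest eigenvalue of $\mathbf A^{-1/2}\bD\mathbf A^{-1/2}$. Take $\mathbf A=\delta\theta_{j-1}\bI+\bT_j$, for which $\bu_j^{\Hr}\mathbf A\bu_j\le(1+\delta)\max(\theta_{j-1},\eta_j)$. Since $\max(\theta_{j-1},\eta_j)/\eta_j=\theta_{j-1}/\theta_j$, and $\ln(1+x)\le(1+\delta)\ln(1+\frac x{1+\delta})$, the $j$-th term of $X$ is at most
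\[
\ln(\theta_{j-1}/\theta_j)+(1+\delta)\big[\Phi(\bT_{j-1},\theta_{j-1})-\Phi(\bT_j,\theta_{j-1})\big].
\]
We sum this over $j$, using $\theta_j\ge1/(2\ell)$ and $0\le\Phi(\bT_0,\theta_0)\le M\ln(1+1/\delta)$:
\begin{equation}\label{eq:X}
X\le A'+(1+\delta)\Big\{M\ln(1+1/\delta)+\sum_{\text{records}}\big[\Phi(\bT_j,\theta_j)-\Phi(\bT_j,\theta_{j-1})\big]\Big\}.
\end{equation}
At a record, an eigenvalue $s$ of $\bT_j$ contributes at most $\ln(1+1/\delta)+\ln^+(\min(s,\theta_{j-1})/\theta_j)$ to the bracket. All eigenvalues are at most $\tau_j$, and the smallest is at most $\bu_j^{\Hr}\bT_j\bu_j\le\theta_j$. Hence
\begin{equation}\label{eq:Y}
\E X\le\E A'+(1+\delta)(M-1)\E Y+O_\delta(1+\ln K'),\qquad Y=\sum_{\text{records}}\ln\frac{\min(\tau_j,\theta_{j-1})}{\theta_j}.
\end{equation}

\emph{Step 3: averaging.} Up to a null set, $Y$ is the $dy/y$-measure of those $y<\theta_0$ for which the first user with $\eta_j\le y$ exists and has $\tau_j>y$. Let $N_\eta(y)$ and $N_\tau(y)$ count the active users with $\eta_k\le y$ and $\tau_k\le y$. Over the random order, this event has probability $1-N_\tau/N_\eta$ if $N_\eta>0$, and zero otherwise.

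Now condition on $\widehat{\mathbf H}$ and the common randomness. This fixes all $\bQ_D$ and $\tau_k$. For a fixed unit vector $\bv$ and $x\le1/2$, the event $|\bv^{\Hr}\bu_k|^2\le x$ implies $|\bv^{\Hr}\bh_k|^2\le2x\|\bh_k^\perp\|^2$, where $\bh_k^\perp$ is the part orthogonal to $\bv$. These two parts are independent, and the density of $\bv^{\Hr}\bh_k$ is at most $1/(\pi\sigma^2)$. So, for all $x\ge0$,
\[
\Pr\big(|\bv^{\Hr}\bu_k|^2\le x\big)\le\chi x,\qquad \chi=\frac2{\sigma^2}\Big(M+\max_k\|\widehat\bh_k\|^2\Big).
\]
Taking for $\bv$ a top eigenvector of $\bS_k$, we have $\eta_k\ge\tau_k|\bv^{\Hr}\bu_k|^2$. Therefore the conditional mean of $N_\eta(y)$ is at most $\bar N(\chi y)$, where $\bar N(y)=\sum_k\min(1,y/\tau_k)$.

Let $\tau=\min_k\tau_k$. For $y<\tau$, the event above has probability at most $\min(1,K'\chi y/\tau)$. This integrates to $1+\ln(K'\chi)$. For $y\ge\tau$, Jensen's inequality bounds the probability by
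\[
1-\frac{N_\tau(y)}{\bar N(\chi y)}\le\Big(1-\frac{N_\tau(y)}{\bar N(y)}\Big)+\big(1-e^{-f(y)}\big),\qquad f(y)=\ln\frac{\bar N(\chi y)}{\bar N(y)}\ge0 .
\]
On this range $1\le\bar N\le K'$. The first term equals $d\ln\bar N/d\ln y$, so it integrates to at most $\ln K'$. By telescoping, $\int_\tau^{\theta_0}f(y)\,dy/y\le\ln\chi\ln K'$. The interval $[\tau,\theta_0]$ has logarithmic length at most $A'$.

The function $\Psi(a,z)=a(1-e^{-z/a})$ is jointly concave and nondecreasing in both arguments. By Jensen's inequality, the second term integrates to at most $\Psi(A',\ln\chi\ln K')$. Finally, $\E A'\le A$ and $\E\ln\chi\le\ln\E\chi\le\ln(c_0\ell)$. A last use of Jensen's inequality gives
\[
\E Y\le\Psi(A,F)+1+2\ln K'+\ln(c_0\ell).
\]
Substituting in \eqref{eq:Y} proves \eqref{eq:rs}.\hfill$\square$

\section*{Appendix III\\Proof of Theorem~\ref{th:fb}}
Fix a block size $B$, an integer $b\ge2$, and reals $q>1$ and $x\in(0,1]$. Use $J=\lfloor x\ln(P/M)/\ln q\rfloor$ rounds in the given basis, with levels $\rho_i=q^{J-i}-1$. Let $N=MJ$ and $\nu_j=b^{N-j}$. This is feasible for large $P$ if
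\begin{equation}\label{eq:feas}
xM\ln b/\ln q<\kappa .
\end{equation}
For a layer with beam $\bv_m$, select in each block a user maximizing $f_m$, breaking ties uniformly. Let $\mu_m(B)$ be the mean of this maximum. It tends to $\operatorname{ess\,sup}f_m$ as $B\to\infty$.

For the layer with beam $\bv_m$ in round $i$,
\[
\ln(1+\gamma_{j,k})\ge\frac{\gamma_{j,k}}{1+\gamma_{j,k}}\ge\Big(1-\frac1q\Big)\frac{\rho_{i-1}|\bv_m^{\Hr}\bh_k|^2}{1+\rho_{i-1}\|\bh_k\|^2}.
\]
For a front user, the mean of the right side increases to $(1-1/q)\mu_m(B)$ as $\rho_{i-1}\to\infty$. Only a bounded number of rounds lie below any fixed level. By Proposition~\ref{pr:ur}, the layers $j\ge1$ therefore carry at least $x\mu'$ DoF, where
\[
\mu'=\Big(1-\frac1b\Big)\frac{1-1/q}{\ln q}\sum_{m=1}^M\mu_m(B).
\]
These layers use power $O(P^x)$. Fatou's lemma, applied to the $M$ channel laws of front users, shows that layer $0$ carries at least $1-x$ DoF. Hence $d(\kappa)\ge1-x+x\mu'$ under \eqref{eq:feas}.

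Taking $B$ and $b$ large and $q$ close to $1$ brings $\mu'$ arbitrarily close to $\mu$. For large $\kappa$, take $x=1$. For a given $\kappa>0$ and $\mu>1$, choose $\mu'>1$ and then $x$ small enough for \eqref{eq:feas}.\hfill$\square$

\end{document}
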